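# A Short Proof of the Equivalence of Restricted ShEx and Restricted SHACL

Claude

*Autonomous unpublished manuscript*

**Abstract.** ShEx interprets recursive schemas through greatest fixpoints (GFP), whereas least fixpoints (LFP) are the leading proposal for SHACL. Ahmetaj et al. (2026) showed that large fragments of the two languages are nevertheless equally expressive, with effective translations in both directions. We give a simpler, self-contained proof. Its core is one monotone counting formula, known from graded modal logic, which states Hall's marriage condition for the edges around a node. The formula replaces the determinisation of triple expressions and the counting analysis built on it, and it preserves stratification by construction.

## 1 Introduction

ShEx and SHACL are the two main schema languages for RDF graphs, and users of one often need to move to the other. Recursion appears to stand in the way, since ShEx uses GFP and proposals for SHACL favour LFP. Ahmetaj et al. (2026, Theorem 1) proved that this is no obstacle for two large fragments, *restricted ShEx* and *restricted SHACL*.

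Most of their proof deals with a second difference between the languages. ShEx *matches* the edges around a node to the atoms of an expression, whereas SHACL *counts* them. Since one edge may fit several atoms, their proof first removes all overlaps. It makes expressions shallow, saturates their sets of predicates, and determinises them by splitting atoms into Boolean types. It then brings them into a disjunctive form and translates each disjunct into five families of constraints.

The overlaps can be left in place. Distributing edges among atoms is a bipartite matching problem, and Hall's theorem already expresses its solvability by counting.

*Our Contributions.* (1) We translate triple expressions into SHACL with a single formula (Sections 3.1–3.2). Of the steps just listed, only the disjunctive form remains, and no auxiliary fragment of ShEx is needed.

(2) The translation puts no shape name under a new negation, so it preserves stratification. This is not automatic: the earlier normalisation can negate a name inside its own declaration (Example 2).

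(3) We complete the proof with two short fixpoint arguments, one removing paths without automata and one exchanging LFP and GFP (Sections 3.3–3.4). The only result used without proof is the Knaster–Tarski theorem.

### Related Work

*Shape Languages.* The theorem and both fragments are due to Ahmetaj et al. (2026), who build on the non-recursive framework of Ahmetaj et al. (2025). We keep their plan of passing through path-free SHACL and dualising. We also reuse their ShEx encodings of $\exists^{\ge n}$ and $\mathsf{closed}$. Staworko et al. (2015) used network flows to validate against expressions similar to those in Lemma 2.

*Connections to Modal Logic.* The formula in Lemma 2 and its derivation from Hall's theorem are due to Enqvist and Venema (2019, Section 3), who used it to obtain normal forms for graded modal logic. Our contribution is to apply it to ShEx. The rules in Lemma 3 are the usual embedding of dynamic logic into the $\mu$-calculus (Kozen 1983), justified by an instance of the principle of Bekić (1984).

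## 2 Recursive Shape Languages

We recall the setting of Ahmetaj et al. (2026).

### 2.1 Graphs and Shapes

A *graph* is a finite set of RDF triples $(v,p,w)$. A *label* $q$ is a predicate $p$ or an inverse predicate $p^-$. A triple $(v,p,w)$ gives $v$ a $p$-edge to $w$ and gives $w$ a $p^-$-edge to $v$. The targets of the $q$-edges of $v$ are its *$q$-neighbours*.

Shapes are evaluated over a *domain* $D$, which consists of the nodes of the graph and the constants of the schema. An *assignment* $\alpha$ maps shape names to subsets of $D$, and gives each shape $\varphi$ a value $[\![\varphi]\!]^\alpha\subseteq D$. We write $\varphi\equiv\psi$ if the two shapes always have the same value.

Both languages have shape names $s$, with value $\alpha(s)$, and the connectives $\neg,\land,\lor$. Both have *tests* $\mathsf{test}(c)$ and $\mathsf{test}(\tau)$, which hold at the constant $c$ and at the values of type $\tau$, respectively.

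**Definition 1 (Restricted SHACL).** Restricted SHACL adds $\top$, $\bot$, and the following shapes.

- $\mathsf{closed}(Q)$, for a finite set $Q$ of predicates: the node has no $p$-edge with $p$ a predicate outside $Q$.
- $\exists^{\ge n}q.\varphi$ and $\exists^{\le n}q.\varphi$: at least, respectively at most, $n$ of the $q$-neighbours satisfy $\varphi$.
- $\exists\pi.\varphi$: some $\pi$-path leads to a node satisfying $\varphi$. Here $\pi$ is built from $\mathsf{id}$ and predicates using inverse, $\cdot$, $\cup$, and $^*$.

A shape is *local* if it does not use the last construct.

We write $\forall^{n}q.\varphi$ for $\exists^{\le n}q.\neg\varphi$, meaning that all but at most $n$ of the $q$-neighbours satisfy $\varphi$. From now on $\forall^n$ is a primitive operator, and $\exists^{\le n}q.\varphi$ is read as $\forall^nq.\neg\varphi$.

**Definition 2 (Restricted ShEx).** Restricted ShEx adds the shapes $\{f;W\}$, where

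$$f ::= g \;\big|\; g^* \;\big|\; (f;f) \;\big|\; (f\mid f), \qquad g ::= \varepsilon \;\big|\; q.\varphi \;\big|\; (g\mid g),$$

and the *wildcard* $W$ is $(\neg R^-)^*$ or $(\neg R^-)^*;(\neg Q)^*$ for finite sets $R,Q$ of predicates. The wildcard *admits* every $p^-$ with $p\notin R$. In its second form it also admits every predicate $p\notin Q$.

Expressions match sets of edges. The expression $\varepsilon$ matches the empty set, and an *atom* $q.\varphi$ matches a single $q$-edge whose target satisfies $\varphi$. The operators "$\mid$", "$;$" and "$^*$" denote choice, disjoint union, and iterated disjoint union. A wildcard matches any set of edges with admitted labels. A node satisfies $\{f;W\}$ if the set of all its edges matches $f;W$.

### 2.2 Catalogues and Fixpoints

A *catalogue* is a finite set of declarations $s\colon\varphi$, one for each name it uses. It is *stratified* if its names can be partitioned into linearly ordered strata so that the declaration of each $s$

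- uses no name from a stratum above that of $s$, and
- uses only names from lower strata inside a negated shape $\neg\varphi$.

All our catalogues are stratified. Once the lower strata have been evaluated, the declarations of a stratum define a monotone operator $F$ on assignments to its names. The LFP and GFP semantics take, stratum by stratum, the least and the greatest fixpoint of $F$. The least fixpoint is also the least *prefixpoint*, that is, the least $\alpha$ with $F(\alpha)\subseteq\alpha$ (Tarski 1955).

Two remarks connect this to the original presentation. First, stratification is defined there for a core language without $\exists^{\le n}$. This quantifier must count as a negation, since $s\colon\exists^{\le0}p.s$ has no fixpoint on a single $p$-loop. The monotone operator $\forall^n$ does not count as one, and $\forall^0$ is the universal quantifier of that core language.

Second, the original presentation negates only tests and names. We can always reach this *strict form*. Replace any other $\neg\varphi$ in the declaration of $s$ by $\neg t$, and declare a fresh $t\colon\varphi$ in a new stratum directly below that of $s$. Under either semantics, $t$ gets the value of $\varphi$.

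### 2.3 Schemas and Conformance

A *schema* consists of a catalogue and finitely many *selectors* $s\colon\sigma$, where $s$ is a declared name and $\sigma$ is a shape without names. A graph *conforms* under LFP or GFP if the resulting assignment $\alpha$ satisfies $[\![\sigma]\!]^\alpha\subseteq\alpha(s)$ for every selector.

Our translations introduce no constants. To ensure that none is lost, we start by adding an unused declaration $s_c\colon\mathsf{test}(c)$ for every constant $c$ of the schema. Thus $D$ never changes.

## 3 Expressive Power

**Theorem 1 (Ahmetaj et al. 2026).** *From a restricted ShEx schema under GFP one can compute a restricted SHACL schema under LFP with the same conforming graphs, and conversely.*

We first show that restricted ShEx and local SHACL translate into each other shape by shape (Sections 3.1–3.2). We then remove paths from SHACL (Section 3.3) and exchange the two semantics (Section 3.4).

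### 3.1 Matching by Counting

Let $[n]=\{1,\dots,n\}$. For completeness, we include Hall's theorem with the proof of Halmos and Vaughan (1950).

**Lemma 1 (Hall 1935).** *Finite sets $A_1,\dots,A_n$ have pairwise distinct representatives $a_i\in A_i$ iff $|\bigcup_{i\in K}A_i|\ge|K|$ for all $K\subseteq[n]$.*

*Proof.* Necessity is clear. For sufficiency we use induction on $n$, the case $n=0$ being trivial. Suppose that for some $\emptyset\ne J\subsetneq[n]$ the union $U=\bigcup_{i\in J}A_i$ has exactly $|J|$ elements. Then the induction hypothesis applies to $(A_i)_{i\in J}$. It also applies to $(A_i\setminus U)_{i\notin J}$, by the condition for the sets $K\cup J$. Otherwise, every such $J$ has an element to spare. Pick any $a_n\in A_n$, delete it from the other sets, and apply the induction hypothesis to them. ∎

Given shapes $\varphi_1,\dots,\varphi_m,\psi$ with $m\ge0$, let $\varphi_I=\bigvee_{i\in I}\varphi_i$ for $I\subseteq[m]$, where an empty disjunction is $\bot$. Define

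$$H_q(\varphi_1,\dots,\varphi_m;\psi)\;=\;\bigwedge_{I\subseteq[m]}\Big(\exists^{\ge|I|}q.\varphi_I\;\land\;\forall^{\,m-|I|}q.(\varphi_I\lor\psi)\Big).$$

**Lemma 2.** *A node satisfies $H_q(\varphi_1,\dots,\varphi_m;\psi)$ iff the set of its $q$-edges matches $q.\varphi_1;\dots;q.\varphi_m;(q.\psi)^*$.*

*Proof.* Let the node have $n$ $q$-neighbours. Both conditions imply $n\ge m$ (for the first, take $I=[m]$), so assume this. For $i\le m$, let $A_i$ be the set of $q$-neighbours satisfying $\varphi_i$. Let $A_{m+1},\dots,A_n$ be copies of the set of $q$-neighbours satisfying $\psi$. Since $n$ distinct representatives use up all $q$-neighbours, the $q$-edges match the expression iff $A_1,\dots,A_n$ have distinct representatives.

Consider Hall's condition for the sets $K$ with $K\cap[m]=I$. For $K=I$, it says $\exists^{\ge|I|}q.\varphi_I$. All other such $K$ give the same union, so only the largest one matters. It requires at least $|I|+n-m$ neighbours to satisfy $\varphi_I\lor\psi$, which says $\forall^{m-|I|}q.(\varphi_I\lor\psi)$. If $n=m$, there is no other $K$, but then the second conjunct follows from the first. Hence $H_q$ is exactly Hall's condition, and Lemma 1 applies. ∎

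### 3.2 Restricted ShEx and Local SHACL

**Proposition 1.** *Restricted ShEx shapes and local SHACL shapes can be effectively translated into equivalent shapes of the other language. The translations introduce no names, and they put a name under a negation only if it was under one already.*

*Proof.* We translate from the inside out, keeping tests, names, and Boolean connectives.

*From ShEx to SHACL.* Consider $\{f;W\}$, with the shapes in its atoms already translated. The operator "$;$" distributes over "$\mid$", and

$$\{(f_1\mid f_2);W\}\equiv\{f_1;W\}\lor\{f_2;W\}.$$

So we may assume that $f$ is a possibly empty "$;$"-product of atoms and expressions $g^*$. As $g$ is a choice among atoms and $\varepsilon$, the expression $g^*$ matches a set iff each edge in it matches some atom of $g$. Therefore $\{f;W\}$ holds iff each unstarred atom can be given an edge of its own so that every remaining edge matches a starred atom or has a label admitted by $W$.

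This condition splits into one condition per label. Let $P$ be the set of predicates occurring in $W$ or in the labels of the atoms of $f$, and let $L=\{p,p^-: p\in P\}$. For $q\in L$, let $\bar\varphi_q$ list the shapes of the unstarred atoms with label $q$, with repetitions. Let $\psi_q$ be $\top$ if $W$ admits $q$, and otherwise the disjunction of the shapes of the starred atoms with label $q$. By Lemma 2, the condition for $q$ is $H_q(\bar\varphi_q;\psi_q)$.

Outside $L$, the wildcard admits all inverse labels. It admits all predicates outside $L$ if it has the factor $(\neg Q)^*$, and none otherwise. Taking $\chi=\top$ in the first case and $\chi=\mathsf{closed}(P)$ in the second, we obtain

$$\{f;W\}\;\equiv\;\chi\land\bigwedge_{q\in L}H_q(\bar\varphi_q;\psi_q).$$

*From SHACL to ShEx.* Let $W_0$ be the wildcard admitting all labels, and $W_q$ the one admitting all labels except $q$. Write $g^n$ for the "$;$"-product of $n$ copies of $g$, with $g^0=\varepsilon$. Directly from the definitions,

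$$\begin{aligned}
\top&\equiv\{\varepsilon;W_0\},\qquad \bot\equiv\neg\top,\\
\exists^{\ge n}q.\varphi&\equiv\{(q.\varphi)^n;W_0\},\\
\forall^{n}q.\varphi&\equiv\{(q.\top\mid\varepsilon)^n;(q.\varphi)^*;W_q\},\\
\mathsf{closed}(\{p_1,\dots,p_k\})&\equiv\{(\varepsilon\mid p_1.\top\mid\dots\mid p_k.\top)^*;(\neg\emptyset^-)^*\}.
\end{aligned}$$

The only negated shape created in either direction is $\neg\top$, which contains no names. ∎

Applied to a catalogue, these translations preserve its strata and their operators, and hence both semantics.

### 3.3 Eliminating Paths

Given a semantics for each, we say that a catalogue $\mathcal C'$ *simulates* $\mathcal C$ if it declares all names of $\mathcal C$ and gives them the same values on every graph.

**Lemma 3.** *From a restricted SHACL catalogue one can compute a local one that simulates it, both being read under LFP.*

*Proof.* Put the catalogue in strict form, so that no $\exists\pi$ occurs under a negation. Push the inverses in paths down to the predicates. Then repeatedly rewrite an innermost path quantifier:

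$$\begin{gathered}
\exists\mathsf{id}.\varphi\leadsto\varphi,\qquad \exists q.\varphi\leadsto\exists^{\ge1}q.\varphi,\qquad \exists(\pi\cdot\pi').\varphi\leadsto\exists\pi.\exists\pi'.\varphi,\\
\exists(\pi\cup\pi').\varphi\leadsto\exists\pi.\varphi\lor\exists\pi'.\varphi,\qquad \exists\pi^*.\varphi\leadsto t.
\end{gathered}$$

The last rule adds a fresh declaration $t\colon\varphi\lor\exists\pi.t$ to the stratum being rewritten. By induction on $\pi$, each innermost quantifier $\exists\pi$ is eliminated in finitely many steps. The catalogue stays stratified, and the first four rules are equivalences.

For the last rule, fix the lower strata, and let $F$ and $F'$ be the old and new operators of the affected stratum. Put $T(\alpha)=[\![\exists\pi^*.\varphi]\!]^\alpha$. This is the least set $X$ that contains $[\![\varphi]\!]^\alpha$ and every node with a $\pi$-path into $X$.

If $\alpha$ is a prefixpoint of $F$, then $\alpha$ extended by $t\mapsto T(\alpha)$ is a prefixpoint of $F'$. Conversely, if $\alpha$ extended by $t\mapsto X$ is a prefixpoint of $F'$, then $T(\alpha)\subseteq X$, so $\alpha$ is a prefixpoint of $F$ by monotonicity in $t$. Thus the prefixpoints of $F$ are exactly the restrictions of those of $F'$, and the least ones agree on the old names. Higher strata do not mention $t$, so they are unaffected. ∎

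### 3.4 Duality

**Lemma 4.** *From a local catalogue $\mathcal C$ one can compute a local catalogue $\mathcal C'$ such that $\mathcal C'$ under LFP simulates $\mathcal C$ under GFP, and $\mathcal C'$ under GFP simulates $\mathcal C$ under LFP.*

*Proof.* Replace every $\exists^{\ge0}q.\varphi$ by $\top$. Obtain $\tilde\varphi$ from $\varphi$ by

- swapping $\top$ with $\bot$, $\land$ with $\lor$, and $\exists^{\ge n+1}$ with $\forall^n$,
- negating every test and every $\mathsf{closed}(Q)$, and
- replacing each name $s$ by a fresh copy $\tilde s$.

For an assignment $\alpha$, let $\tilde\alpha(\tilde s)=D\setminus\alpha(s)$. By induction on $\varphi$,

$$[\![\tilde\varphi]\!]^{\tilde\alpha}=D\setminus[\![\varphi]\!]^\alpha.$$

The declarations $\tilde s\colon\tilde\varphi$, for $s\colon\varphi$ in $\mathcal C$, inherit the strata of $\mathcal C$. If the lower strata have complementary values, then $\alpha\mapsto\tilde\alpha$ is an inclusion-reversing bijection between the fixpoints of a stratum and those of its copy. It therefore exchanges the least and the greatest fixpoint. By induction on strata, the value of $\tilde s$ under either semantics is the complement of the value of $s$ under the other. Let $\mathcal C'$ consist of the declarations $\tilde s\colon\tilde\varphi$ and a top stratum of declarations $s\colon\neg\tilde s$. ∎

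### 3.5 Proof of Theorem 1

For each selector $s\colon\sigma$, declare a fresh $t\colon\neg\sigma\lor s$ in a new top stratum, and replace the selector by $t\colon\top$. This preserves conformance, and the new selectors are available in both languages. It remains to simulate the catalogue.

From ShEx under GFP, apply Proposition 1 and then Lemma 4 to reach SHACL under LFP. From SHACL under LFP, apply Lemma 3, Lemma 4, and then Proposition 1 to reach ShEx under GFP. Finally, put the result in strict form. All steps are effective. ∎

The theorem also holds for the narrower selectors of Ahmetaj et al. (2025), which exclude $\top$. Each of those implies a selector of the form $\mathsf{test}(c)$ or $\exists^{\ge1}q.\top$. These exist in both languages and can take the place of $\top$ above.

**Example 1.** Under GFP, the declaration $s\colon\{p.s;W_p\}$ holds at a node iff every node reachable from it by $p$-edges has exactly one $p$-edge. Omitting trivial parts, Proposition 1 gives

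$$s\colon\ \forall^1p.\bot\land\exists^{\ge1}p.s\land\forall^0p.s.$$

Lemma 4 turns this into

$$\tilde s\colon\ \exists^{\ge2}p.\top\lor\forall^0p.\tilde s\lor\exists^{\ge1}p.\tilde s,\qquad s\colon\neg\tilde s.$$

Under LFP, $\tilde s$ collects the nodes that can reach a branching or a dead end.

**Example 2.** For the same declaration, the normalisation of Ahmetaj et al. (2026, Appendix A.2) produces the conjunct $\neg\{p.s;p.s;W_0\}$. The resulting shape is equivalent to the original, but its declaration is not stratified. In Example 1, the corresponding upper bound is $\forall^1p.\bot$, which does not mention $s$.

## 4 Conclusion

The equivalence of restricted ShEx and restricted SHACL follows from three facts:

1. Matching a restricted triple expression amounts to Hall's condition, which SHACL can state monotonically.
2. Path quantifiers unfold into least fixpoints.
3. Complementation exchanges least and greatest fixpoints.

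## References

Ahmetaj, S., et al. 2025. Common foundations for SHACL, ShEx, and PG-Schema. In *Proc. WWW*. arXiv:2502.01295.

Ahmetaj, S.; Boneva, I.; Hidders, J.; Jakubowski, M.; Labra-Gayo, J.-E.; Martens, W.; Mogavero, F.; Murlak, F.; Okulmus, C.; Savković, O.; Šimkus, M.; and Tomaszuk, D. 2026. Common foundations for recursive shape languages. arXiv:2604.20946.

Bekić, H. 1984. Definable operations in general algebras, and the theory of automata and flowcharts. In *Programming Languages and Their Definition*, LNCS 177.

Enqvist, S., and Venema, Y. 2019. Disjunctive bases: normal forms and model theory for modal logics. *Logical Methods in Computer Science* 15(1). Corrected version: arXiv:1710.10706.

Hall, P. 1935. On representatives of subsets. *Journal of the London Mathematical Society* 10:26–30.

Halmos, P. R., and Vaughan, H. E. 1950. The marriage problem. *American Journal of Mathematics* 72:214–215.

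Kozen, D. 1983. Results on the propositional μ-calculus. *Theoretical Computer Science* 27:333–354.

Staworko, S.; Boneva, I.; Labra Gayo, J. E.; Hym, S.; Prud'hommeaux, E. G.; and Solbrig, H. 2015. Complexity and expressiveness of ShEx for RDF. In *Proc. ICDT*, 195–211.

Tarski, A. 1955. A lattice-theoretical fixpoint theorem and its applications. *Pacific Journal of Mathematics* 5:285–309.
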